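\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Large slices through one point of a self affine carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a Bedford-McMullen carpet with exponents $m>n$ whose digit set contains a full column. Algom and Wu proved that for every sufficiently small slope, some line $\ell$ of that slope satisfies $\dim^*(\ell\cap F)=\dim^*F-1$, where $\dim^*$ is the star dimension. We give a short proof, by writing down a point of $F$ such that every non-vertical line through it has this property. A separate argument shows that their conclusion holds, for all slopes, whenever $F$ projects onto $[0,1]$ on the $y$-axis. This answers one of their questions.
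\end{abstract}

\section{Introduction}\label{Section intro}

Let $F\subset\mathbb{R}^2$ be compact, and for $u,t\in\mathbb{R}$ let $\ell_{u,t}$ be the line $y=ux+t$. How large can the slice $\ell_{u,t}\cap F$ be? Marstrand's slicing theorem says that, for each $u$, its Hausdorff dimension is at most $\max\{\dim_H F-1,0\}$ for almost every $t$. For sets with arithmetic structure one hopes for bounds that hold for every $t$, and for lines that attain them.

This note concerns Bedford-McMullen carpets. Given integers $m>n\geq 2$ and a non-empty digit set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, the associated carpet is
\[
F=\left\{\sum_{k=1}^\infty\left(\frac{x_k}{m^k},\frac{y_k}{n^k}\right):\ (x_k,y_k)\in D \text{ for all } k\right\}.
\]
We measure $F$ and its slices by Furstenberg's star dimension \cite{Furstenberg}. For a compact set $X\subseteq[0,1]^2$, the number $\dim^*X$ is the supremum of the Hausdorff dimensions of the microsets of $X$. These are the Hausdorff metric limits of compact subsets of $(r_kX+w_k)\cap[-1,1]^2$, where $r_k\geq1$ and $w_k\in\mathbb{R}^2$. The star dimension of $X$ equals its Assouad dimension, see \cite{Fraser}.

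Algom \cite{Algom} showed that if $\log m/\log n\notin\mathbb{Q}$, then
\[
\dim^*(\ell_{u,t}\cap F)\leq\max\{\dim^*F-1,0\}\quad\text{for all } u\neq0 \text{ and } t\in\mathbb{R}.
\]
The case of product sets is due to Shmerkin \cite{Shmerkin} and Wu \cite{Wu}, and it settled Furstenberg's slicing conjecture. Algom and Wu then proved that the bound is attained when $D$ has a \emph{full column}, that is, when $\{i_0\}\times\{0,\dots,n-1\}\subseteq D$ for some $i_0$. Their result needs no arithmetic assumption on $m$ and $n$.

\begin{known}[{\cite[Theorem 1.1]{AW}}]\label{Theorem known}
If $D$ has a full column, then there is $r>0$ such that for each $u\in(-r,r)$, some $t\in\mathbb{R}$ satisfies $\dim^*(\ell_{u,t}\cap F)=\dim^*F-1$.
\end{known}

Slices of maximal Assouad dimension have been found in other settings too. Anttila and Rutar \cite{AR} treat dominated self affine sets, sliced in the backward Furstenberg directions; for a carpet this means horizontally. Selmi and Yu \cite[Proposition 7.3]{SY} treat Lipschitz perturbations of Weierstrass-type functions, and show that a residual set of their level sets have Assouad dimension one less than that of the graph.

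Our purpose is to give a simple proof of Theorem \ref{Theorem known}. The proof yields more: the slope is unrestricted, and all the lines pass through one explicit point.

\begin{theorem}\label{Main Theorem}
Let $F$ be a Bedford-McMullen carpet with exponents $m>n$ whose digit set has a full column. Then there is a point $(x_0,y_0)\in F$ such that for every $u\in\mathbb{R}$,
\[
\dim^*(\ell_{u,t}\cap F)=\dim^*F-1,\quad\text{where } t=y_0-ux_0.
\]
\end{theorem}

Write $P_1,P_2$ for the projections to the $x$-axis and the $y$-axis. Algom and Wu asked whether the full column in Theorem \ref{Theorem known} can be replaced by the weaker condition $P_2(F)=[0,1]$, which says that no row of $D$ is empty. The answer is yes.

\begin{theorem}\label{Theorem projection}
Let $F$ be a Bedford-McMullen carpet with exponents $m>n$ and $P_2(F)=[0,1]$, and let $u\in\mathbb{R}$. Then the set $\{t:\ \ell_{u,t}\cap F\neq\emptyset\}$ has positive Lebesgue measure, and almost every $t$ in it satisfies $\dim^*(\ell_{u,t}\cap F)=\dim^*F-1$.
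\end{theorem}

Theorem \ref{Theorem projection} is proved in Section \ref{Section projection}, and plays no part in the proof of Theorem \ref{Main Theorem}. We do not address the further question in \cite{AW} of whether $\dim^*F\geq1$ suffices.

Let us sketch the proof of Theorem \ref{Main Theorem}. A cylinder of generation $k$ has width $m^{-k}$ and height $n^{-k}$. So, relative to a deep cylinder, a line of fixed slope is nearly horizontal, and it meets many subcylinders if it runs along the fullest row. This mechanism is the one used in \cite{AW}, and the idea of following the fullest row goes back to Mackay \cite{Mackay}. The difficulty is to make a single line run along such rows for longer and longer stretches of generations. In \cite{AW} this is done by proving that certain projections of $F$ are intervals, deducing that covering numbers are stable under perturbations of the intercept and of the slope, building a sequence of lines by induction, and passing to a limit.

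We replace all of these steps by a choice of digits. If $j_0$ is the index of the fullest row, we take
\begin{equation}\label{Eq point}
y_0=0.\,j_0\,01\ j_0j_0\,01\ j_0j_0j_0\,01\ \dots\quad\text{in base } n.
\end{equation}
Each run of $j_0$'s places $y_0$ in a horizontal strip with the largest possible number of subcylinders, and the digits $01$ keep it away from the edges of the strip. A line through $(x_0,y_0)$ therefore stays in the strip while crossing the cylinder. Since every subcylinder contains a vertical segment spanning the strip, the line meets them all. Concatenating blocks as in \eqref{Eq point} is the familiar way to produce a dense orbit of a shift; compare also the study of tangents of self affine sets at typical points by Bandt and K\"aenm\"aki \cite{BK}. The matching upper bound is a direct count. The only results we quote are two dimension formulas, due to Mackay and to Furstenberg, both of which are also used in \cite{AW}.

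\section{On the proof of Theorem \ref{Main Theorem}}\label{Section proof}

\subsection{Bedford-McMullen carpets}

For $(i,j)\in D$ let $\phi_{(i,j)}(x,y)=\left(\frac{x+i}{m},\frac{y+j}{n}\right)$. For a word $I=(d_1,\dots,d_k)\in D^k$, $k\geq0$, put
\[
\phi_I=\phi_{d_1}\circ\dots\circ\phi_{d_k},\qquad F_I=\phi_I(F),\qquad R_I=\phi_I([0,1]^2).
\]
We call $F_I$ a cylinder of generation $k$. The $R_I$, $I\in D^k$, are distinct closed rectangles of the $m^{-k}\times n^{-k}$ grid. We have $F_I\subseteq R_I$, and $F_I=\bigcup_{J\in D^p}F_{IJ}$ for every $p$, where $IJ$ denotes concatenation.

Fix a row of $D$ with the largest number of elements. Let $j_0$ be its index, and write
\[
A=\{(i,j)\in D:\ j=j_0\},\qquad a=|A|.
\]
Mackay's formula \cite[Theorem 1.1]{Mackay} states that $\dim^*F=\log_n b+\log_m a$, where $b$ is the number of non-empty rows of $D$. Under the hypothesis of either of our theorems $b=n$, so
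\begin{equation}\label{Eq Mackay}
\dim^*F-1=\log_m a.
\end{equation}

\subsection{Star dimension and covering numbers}

Let $\mathcal{D}_{m^k}$ be the grid partition of $\mathbb{R}^2$ into half-open squares of side $m^{-k}$, and let $N(X,\mathcal{D}_{m^k})$ be the number of its cells that meet $X$. Furstenberg's formula \cite{Furstenberg} states that for every non-empty compact $X\subseteq[0,1]^2$,
\begin{equation}\label{Eq Furstenberg}
\dim^*X=\lim_{p\to\infty}\frac{\log_m M_p(X)}{p},\quad\text{where}\quad M_p(X)=\max_{k\geq0,\ Q\in\mathcal{D}_{m^k}}N(X\cap Q,\mathcal{D}_{m^{k+p}}).
\end{equation}
For a slice of $F$ we may count cylinders instead of cells. Given a line $\ell$, let
\[
B_p(\ell)=\max_I\left|\{J\in D^p:\ \ell\cap F_{IJ}\neq\emptyset\}\right|,
\]
where the maximum is over all finite words $I$.

\begin{Lemma}\label{Lemma count}
If $\ell=\ell_{u,t}$ meets $F$, then $\dim^*(\ell\cap F)=\lim_{p\to\infty}\frac1p\log_m B_p(\ell)$.
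\end{Lemma}

\begin{proof}
For every $k$, a cell of $\mathcal{D}_{m^k}$ meets at most $9$ cylinders of generation $k$. Conversely, for $I\in D^k$ the set $\ell\cap F_I$ has width at most $m^{-k}$ and height at most $|u|m^{-k}$, so it meets at most $C=2(|u|+2)$ cells of $\mathcal{D}_{m^k}$. Using one of these facts in generation $k$ and the other in generation $k+p$ gives
\[
M_p(\ell\cap F)\leq 9C\cdot B_p(\ell)\quad\text{and}\quad B_p(\ell)\leq 9C\cdot M_p(\ell\cap F).
\]
Now apply \eqref{Eq Furstenberg}.
\end{proof}

The next bound appears, for $P_2(F)=[0,1]$, in \cite[Proposition 2.4]{AW}, where it is deduced from the structure of the microsets of $F$. We prove it directly.

\begin{Proposition}\label{Prop upper}
If $\ell=\ell_{u,t}$ meets $F$, then $\dim^*(\ell\cap F)\leq\log_m a$.
\end{Proposition}

\begin{proof}
Fix $q\geq1$. As $m>n$, there is $k_0$ such that $|u|m^{-k}<n^{-k-q}$ for all $k\geq k_0$. Let $I\in D^k$ with $k\geq k_0$, and cut $R_I$ into $n^q$ closed horizontal strips of height $n^{-k-q}$. The height of $\ell\cap R_I$ is at most $|u|m^{-k}$, so $\ell$ meets at most two strips. Each strip contains at most $a^q$ of the rectangles $R_{IJ}$, $J\in D^q$, because it determines the row of every letter of $J$. Hence $\ell$ meets $F_{IJ}$ for at most $2a^q$ words $J\in D^q$.

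Now split a word of length $p\geq k_0$ into its first $k_0$ letters, then blocks of $q$ letters, and then fewer than $q$ remaining letters. Applying the bound above to each block in turn, we get
\[
B_p(\ell)\leq|D|^{k_0+q}\,(2a^q)^{p/q}.
\]
By Lemma \ref{Lemma count}, $\dim^*(\ell\cap F)\leq\log_m a+\frac1q\log_m2$. Let $q\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{Main Theorem}}

Let $i_0$ be the index of a full column and let $x_0=\sum_{k\geq1}i_0m^{-k}$, so that $L=\{x_0\}\times[0,1]\subseteq F$. Let $y_1,y_2,\dots$ be the digits displayed in \eqref{Eq point}, and let $y_0=\sum_{k\geq1}y_kn^{-k}$. Let $\ell$ be the line of slope $u$ through $(x_0,y_0)$. We will show that
\begin{equation}\label{Eq goal}
\text{for every } p\geq1 \text{ there is a word } I \text{ such that } \ell\cap F_{IJ}\neq\emptyset \text{ for all } J\in A^p.
\end{equation}
This gives $B_p(\ell)\geq a^p$ for all $p$. Lemma \ref{Lemma count}, Proposition \ref{Prop upper} and \eqref{Eq Mackay} then yield
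\[
\dim^*(\ell\cap F)=\log_m a=\dim^*F-1.
\]

Fix $p$. The block consisting of $p$ copies of $j_0$ followed by $01$ occurs infinitely often in \eqref{Eq point}. Since $m>n$, we can therefore choose $k$ with
\[
y_{k+1}=\dots=y_{k+p}=j_0,\qquad y_{k+p+1}=0,\qquad y_{k+p+2}=1,\qquad |u|m^{-k}\leq\varepsilon:=n^{-k-p-2}.
\]
Let $I=((i_0,y_1),\dots,(i_0,y_k))$. All the rectangles $R_{IJ}$, $J\in A^p$, project to the same interval on the $y$-axis, namely
\[
H=[h,\,h+n^2\varepsilon],\quad\text{where } h=\sum_{i=1}^{k+p}y_in^{-i}.
\]
So each of the cylinders $F_{IJ}$, $J\in A^p$, contains a vertical segment $\phi_{IJ}(L)=\{x_J\}\times H$, where $x_J\in P_1(R_I)$. Also $x_0\in P_1(R_I)$, so $|x_J-x_0|\leq m^{-k}$. The digits $01$ give $h+\varepsilon\leq y_0\leq h+2\varepsilon$. Thus the height of $\ell$ above $x_J$ is
\[
y_0+u(x_J-x_0)\in[y_0-\varepsilon,\,y_0+\varepsilon]\subseteq[h,\,h+3\varepsilon]\subseteq H.
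\]
That is, $\ell$ crosses $\{x_J\}\times H$. This proves \eqref{Eq goal}, and with it Theorems \ref{Main Theorem} and \ref{Theorem known}. \hfill$\Box$

\section{On the proof of Theorem \ref{Theorem projection}}\label{Section projection}

\subsection{Nearly horizontal lines}

We now assume only that no row of $D$ is empty. Then $F$ need not contain a vertical segment, but it still meets most of the nearly horizontal lines that cross the unit square.

Let $\lambda$ be Lebesgue measure on $\mathbb{R}$, let $\theta=n/m<1$, and let $\pi_v(x,y)=y-vx$. Thus $\ell_{v,t}$ meets a set $X$ exactly when $t\in\pi_v(X)$. For $I\in D^k$ we have
\begin{equation}\label{Eq scaling}
\pi_v\circ\phi_I=n^{-k}\,\pi_{\theta^kv}+\pi_v(\phi_I(0)).
\end{equation}

\begin{Lemma}\label{Lemma measure}
For every $v\in\mathbb{R}$ we have $\lambda([0,1]\setminus\pi_v(F))\leq n|v|/(1-\theta)$.
\end{Lemma}

\begin{proof}
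Let $E_k=\bigcup_{I\in D^k}R_I$ and $g_k(v)=\lambda([0,1]\setminus\pi_v(E_k))$, so $g_0=0$. Given $0\leq j<n$, pick $(i,j)\in D$. By \eqref{Eq scaling}, $\pi_v(E_{k+1})$ contains
\[
\pi_v(\phi_{(i,j)}(E_k))=\frac{j+\pi_{\theta v}(E_k)}{n}-\frac{vi}{m}.
\]
This set covers $[\frac jn,\frac{j+1}n]$ up to measure $\frac1ng_k(\theta v)+|v|$. Summing over $j$ gives $g_{k+1}(v)\leq g_k(\theta v)+n|v|$, so $g_k(v)\leq n|v|/(1-\theta)$ by induction. The compact sets $E_k$ decrease to $F$, hence the sets $\pi_v(E_k)$ decrease to $\pi_v(F)$, and the Lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem projection}}

Fix $u$. By \eqref{Eq scaling}, $\pi_u(F)$ contains a scaled copy of $\pi_{\theta^ku}(F)$ for every $k$. So $\lambda(\pi_u(F))>0$ by Lemma \ref{Lemma measure}. As before, it remains to verify \eqref{Eq goal} for $\ell=\ell_{u,t}$ and almost every $t\in\pi_u(F)$. It is enough to do this for each $p$ separately. So fix $p$ and let
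\[
G_I=\bigcap_{J\in A^p}\pi_u(F_{IJ}),\qquad G=\bigcup_I G_I,
\]
where the union is over all finite words. We must show that the Borel set $\pi_u(F)\setminus G$ is null.

The rectangles $R_J$, $J\in A^p$, project to a common interval $H$ of length $n^{-p}$ on the $y$-axis. By \eqref{Eq scaling} and Lemma \ref{Lemma measure}, for each such $J$,
\[
\lambda(H\setminus\pi_v(F_J))\leq n^{-p}\lambda([0,1]\setminus\pi_{\theta^pv}(F))+|v|\longrightarrow0\quad\text{as } v\to0.
\]
Hence $S_v=\bigcap_{J\in A^p}\pi_v(F_J)$ has measure at least $\frac12n^{-p}$ when $|v|$ is small. For $I\in D^k$, \eqref{Eq scaling} shows that $G_I$ is a translate of $n^{-k}S_{\theta^ku}$. So $\lambda(G_I)\geq\frac12n^{-k-p}$ for all large $k$ and all $I\in D^k$.

Let $t\in\pi_u(F)$. For each $k$ choose $I\in D^k$ with $t\in\pi_u(F_I)$. The set $\pi_u(F_I)$ contains $G_I$ and has diameter at most $r_k=(1+|u|)n^{-k}$. Therefore, for all large $k$,
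\[
\frac{\lambda(G\cap[t-r_k,\,t+r_k])}{2r_k}\geq\frac{n^{-p}}{4(1+|u|)}.
\]
So no point of $\pi_u(F)\setminus G$ is a density point of that set. By the Lebesgue density theorem, the set is null. \hfill$\Box$

\end{document}
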